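# The necessity and sufficiency of anytime capacity for vector systems: a short direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sahai and Mitter characterized the noisy channels over which a linear plant with a vector state can be stabilized in the $\eta$-th moment. Up to arbitrarily small slack, the channel must carry one message stream for each unstable eigenvalue $\lambda$, at rate $\log_2|\lambda|$ and with anytime reliability $\eta\log_2|\lambda|$. The intrinsic delay of the plant determines how much feedback the code may use. Their proof starts from the scalar case and extends it in stages.

This note proves both directions in full generality without using the scalar theorems. Over long time frames, the uncontrolled state is expanded in integer digits, with a power of the system matrix as the base. For sufficiency, the digits are sent to a controller that applies a fixed linear gain. For necessity, the digits carry the message, and the decoder picks the message that would make the state smallest. Neither argument treats Jordan blocks or complex eigenvalues as separate cases.

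**Index Terms:** control over noisy channels, anytime rate region, feedback, intrinsic delay.

## I. Introduction

A separation theorem tells a designer what an application needs from a communication system. When the application is an unstable plant, a bit rate is an incomplete specification. An uncorrected error is amplified at every time step, so the probability of error must decay with delay fast enough to offset this growth. Sahai and Mitter made this precise for scalar plants in [1]. In [2] they showed that every unstable eigenvalue of a vector plant makes its own demand on rate and reliability.

For noiseless channels, the required rate was identified by Tatikonda and Mitter [3] and by Nair and Evans [4]. Sukhavasi and Hassibi [5] gave sufficient conditions for vector plants over noisy channels using a single stream without channel feedback. To my knowledge, [2] contains the only proof of the full multistream characterization. Its sufficiency half extends [1] in turn to Jordan blocks, complex eigenvalues, general input and output matrices, and implicit feedback. Its necessity half decodes the streams of a Jordan block one at a time and then bounds the errors that pass between them. The contribution here is one direct construction for each half that makes these stages unnecessary.

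Several ingredients are borrowed. From [1], [2] come the splitting of the state into uncontrolled and control-driven parts, the signaling of channel outputs through the plant, and the plan of embedding a message in a simulated disturbance and applying Markov's inequality. Sampling over long frames appears in [4], [6], and is used for both directions of a scalar estimation problem in [7]. Quantizing the output of a Luenberger filter and applying a fixed gain to the resulting estimate are familiar from the noiseless theory [3]. The only outside results invoked, beyond elementary inequalities, are the real Jordan form, Gelfand's formula and pole placement.

Section II states the model and the theorems. Section III uses an example to motivate the one matrix estimate that is needed. Sections IV and V prove sufficiency and necessity.

## II. The model and main results

The model is that of [2]. The state $X_t\in\mathbb R^n$ and the observation $Y_t$ obey

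$$X_{t+1}=AX_t+B_uU_t+B_wW_t,\qquad Y_t=CX_t+N_t. \tag{1}$$

All norms are $\infty$-norms, $x(i)$ is the $i$-th component of $x$, and $e_i$ is the $i$-th unit vector. The initial state and the noises are arbitrary nonrandom quantities subject to $\|X_0\|\le\Omega_0/2$, $\|W_t\|\le\Omega/2$ and $\|N_t\|\le\Gamma/2$.

At each time $t\ge1$, the observer uses $Y_1^t=(Y_1,\dots,Y_t)$ to choose a channel input $a_t$. The channel emits $Z_t$ according to a law $p(\cdot\mid a_1^t,Z_1^{t-1})$. The controller then uses $Z_1^t$ to choose $U_t$. The initial control $U_0$ depends on no channel output.

The observer may also have an explicit feedback link that supplies $Z_1^{t-\theta'}$ at time $t$, where $\theta'\ge1$. If there is no link, set $\theta'=\infty$. As in [1], any randomization comes from a seed that is shared by the two ends and independent of the channel noise. The constructions below add no randomness of their own.

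**Definition 1.** For $\eta>0$, the closed loop is *$\eta$-stable* if there is one constant $K$ such that $E\|X_t\|^\eta\le K$ for all $t$ and all admissible $X_0,\{W_t\},\{N_t\}$.

### A. Superposition and intrinsic delay

Write $X_t=\check X_t+\tilde X_t$, where

$$\check X_{t+1}=A\check X_t+B_wW_t,\quad \check X_0=X_0,\qquad\quad \tilde X_{t+1}=A\tilde X_t+B_uU_t,\quad \tilde X_0=0.$$

The uncontrolled part $\check X_t$ does not depend on the channel. The part $\tilde X_t$ can be computed from $Z_1^{t-1}$.

The *intrinsic delay* $\Theta$ is the least $j\ge0$ with $CA^jB_u\ne0$, or $\infty$ if there is none. Hence

$$C\tilde X_t=\sum_{0\le s\le t-\Theta-1}CA^{t-1-s}B_uU_s, \tag{2}$$

which can be computed from $Z_1^{t-\Theta-1}$. Throughout, set

$$\tau=\min(\theta',\Theta+1).$$

### B. Anytime codes

**Definition 2.** Consider $l$ bitstreams, where the first $\lfloor R_it\rfloor$ bits of stream $i$ have arrived by time $t$. An encoder chooses $a_t$ from these bits and $Z_1^{t-\tau}$. A decoder estimates all of these bits from $Z_1^t$. The pair is a *$\tau$-feedback anytime code* with rates $R_i$ and reliabilities $\alpha_i$ if there is a constant $K_0$ such that

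$$P\big(\text{some bit of stream } i \text{ that arrived by time } t-d \text{ is wrong at time } t\big)\le K_02^{-\alpha_id} \tag{3}$$

for all $i,t,d$ and every fixed choice of the bits.

The anytime rate region $\mathcal R_{\rm any}(\vec\alpha)$ of [2] is the set of rate vectors for which such a code exists.

### C. Main results

List the eigenvalues of $A$ with multiplicity so that $|\lambda_1|\ge\dots\ge|\lambda_n|$, and put

$$h_i=\log_2\max(1,|\lambda_i|).$$

**Theorem 2.1 (sufficiency [2]).** *Let $1\le l\le n$ be such that $h_i=0$ for all $i>l$. Suppose that $(A,B_u)$ is reachable, $(A,C)$ is observable, and the channel output alphabet is finite. If there is a $\tau$-feedback anytime code with*

$$R_i>h_i,\qquad \alpha_i>\eta h_i\qquad(1\le i\le l),$$

*then for all $\Omega_0,\Omega,\Gamma$ some observer and controller make the loop $\eta$-stable.*

A code designed for a longer feedback delay is also a $\tau$-feedback code. This covers the statement in [2], which uses any $\theta\ge\Theta$ in place of $\Theta$. The freedom in $l$ allows eigenvalues on the unit circle to be counted as unstable or not.

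**Theorem 2.2 (necessity [2]).** *Let $l$ be the number of eigenvalues with $|\lambda_i|>1$. Suppose that $(A,B_w)$ is reachable, $\Omega>0$, $X_0=0$ and $N_t\equiv0$. If some observer and controller make the loop $\eta$-stable, then a $\tau$-feedback anytime code exists whenever*

$$0\le R_i<h_i,\qquad \alpha_i<\eta h_i\qquad(1\le i\le l).$$

## III. A Jordan block example

Divide time into frames of length $T$, with frame $k$ consisting of the times $(k-1)T+1,\dots,kT$. A stream of rate $R_i$ brings between $TR_i-1$ and $TR_i+1$ bits in each frame. A superscript $T$ always denotes a power.

### A. Coupling over a long frame

Consider

$$A=\begin{bmatrix}2&1\\0&2\end{bmatrix},\qquad A^{\pm T}=2^{\pm T}\begin{bmatrix}1&\pm T/2\\0&1\end{bmatrix}.$$

One frame stretches every vector by a factor between $2^T/(1+T/2)$ and $2^T(1+T/2)$. Treating the block as a scalar gain of $2$ therefore misjudges its growth by at most $\log_2(1+T/2)$ bits per frame. Any fixed slack in the rate pays for this once $T$ is large, so the coupling never has to be undone.

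### B. Extending the example

By the real Jordan form [8], a real change of coordinates makes $A$ block diagonal, with all eigenvalues of a block having the same magnitude. This changes neither stability nor $\Theta$. Use such coordinates from now on, ordered so that coordinate $i$ lies in a block of magnitude $|\lambda_i|$.

**Lemma 3.1.** *Let $\delta>0$.*

*(a) There is a constant $c$ such that, for all $i$ and all $k\ge0$, every entry in row $i$ or column $i$ of $A^k$ has magnitude at most $c\,2^{(h_i+\delta)k}$.*

*(b) For all large $T$, if $h_i>0$ and $J$ is the block containing coordinate $i$, then $\|J^Tx\|\ge3\cdot2^{(h_i-\delta)T}\|x\|$ for all $x$.*

*Proof:* Gelfand's formula [8] says that $\|M^k\|^{1/k}$ tends to the spectral radius of $M$. Applying it to each block gives (a). For (b), apply it to $J^{-1}$, whose spectral radius is $2^{-h_i}$, and use $\|x\|\le\|J^{-T}\|\,\|J^Tx\|$. $\square$

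## IV. Sufficiency: Proof of Theorem 2.1

By pole placement [9] and its dual, reachability and observability give matrices $G$ and $L$ such that $A+B_uG$ and $A-LC$ have spectral radius below $1$. The powers of both matrices decay geometrically.

Fix admissible $X_0,\{W_t\},\{N_t\}$. Every bound below is uniform in this choice and in time.

### A. The message

The message is defined from the uncontrolled output $\check Y_t=C\check X_t+N_t$. Section IV-C shows that the observer can recover this signal. Run the filter

$$\xi_0=0,\qquad \xi_{t+1}=A\xi_t+L\nu_t,$$

where $\nu_0=0$ and $\nu_t=\check Y_t-C\xi_t$ for $t\ge1$. For $t\geq 1$,

$$\check X_{t+1}-\xi_{t+1}=(A-LC)(\check X_t-\xi_t)+B_wW_t-LN_t.$$

So $\check X_t-\xi_t$ is bounded, and hence $\|\nu_t\|\le b$ for some constant $b$.

Assign coordinate $i$ to stream $\sigma(i)=\min(i,l)$. Choose $\delta>0$ so small that the numbers $r_i=h_i+\delta$ satisfy

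$$\sum_{i:\,\sigma(i)=s}r_i<R_s\quad(s\le l),\qquad\quad \eta r_i<\alpha_{\sigma(i)}\quad(i\le n). \tag{4}$$

Starting from $Q_0=0$, define integer vectors $D_k$, the *digits*, by componentwise rounding:

$$D_k=\lfloor \xi_{kT}-A^TQ_{k-1}\rfloor,\qquad Q_k=A^TQ_{k-1}+D_k. \tag{5}$$

Then $\|\xi_{kT}-Q_k\|\le1$ for all $k\ge0$. The vector being rounded in (5) equals

$$A^T(\xi_{(k-1)T}-Q_{k-1})+\sum_{j=0}^{T-1}A^jL\nu_{kT-1-j}.$$

The row bound in Lemma 3.1(a) and a geometric sum give $|D_k(i)|\le c'2^{r_iT}$. Thus $D_k(i)$ fits in a fixed-length field of at most $r_iT+c''$ bits, where $c'$ and $c''$ do not depend on $T$.

By (4), we can fix $T$ so large that the fields assigned to each stream fit in one frame. Let the message bits of frame $k+1$ carry $D_k$, and set all unused bits to zero. This message depends only on $X_0,\{W_t\},\{N_t\}$. It is therefore a fixed bit sequence, as (3) requires.

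### B. The controller

At time $t\ge1$, put $m=\max(0,\lfloor (t-1)/T\rfloor-1)$. The digits $D_1,\dots,D_m$ have entered the code by time $t-1$, and $0\le t-mT\le2T$. Let $\hat D_1,\dots,\hat D_m$ be the anytime decoder's estimates of them at time $t-1$.

Label the channel outputs by distinct integers. The controller applies $U_0=0$ and

$$U_t=G(\tilde X_t+\hat X_t)+Z_tv,\qquad \hat X_t=\sum_{k=1}^mA^{t-kT}\hat D_k. \tag{6}$$

If $\theta'\le\Theta+1$, take $v=0$. Otherwise take any $v$ with $\|CA^\Theta B_uv\|>2b$. Note that the term $G(\tilde X_t+\hat X_t)$ depends only on $Z_1^{t-1}$.

### C. The observer

We claim that at time $t$ the observer can determine $Z_1^{t-\tau}$ and $\check Y_t=Y_t-C\tilde X_t$. If $\theta'\le\Theta+1$, this follows from the explicit link and (2).

Otherwise, use induction on $t$ and put $s=t-\Theta-1$. If $s\le0$, then $\check Y_t=Y_t$ and there is no output to recover. If $s\ge1$, the observer already knows $Z_1^{s-1}$ and $\check Y_1^{t-1}$. From these it computes $\xi_t$, the controls $U_0,\dots,U_{s-1}$, and $U_s-Z_sv$. It subtracts from $Y_t$ both $C\xi_t$ and the contributions of these known controls to (2). What remains is

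$$Z_s\,CA^\Theta B_uv+\nu_t.$$

Distinct values of $Z_s$ make the first term differ by more than $2b$, while $\|\nu_t\|\le b$. So $Z_s$ is determined, and (2) then gives $\check Y_t$. This proves the claim.

The observer thus knows $D_k$ before frame $k+1$ begins, and it has the feedback that the anytime encoder needs. It runs that encoder on the message of Section IV-A, so (3) holds.

### D. Bounding the moment

Put $p=\max(1,\eta)$. The quantity $(E\|V\|^\eta)^{1/p}$ is subadditive in $V$, by Minkowski's inequality if $\eta\ge1$ and by $(x+y)^\eta\le x^\eta+y^\eta$ otherwise. So for $0<\beta<1$ and any finite sum over indices $j\ge0$,

$$E\|V_j\|^\eta\le\kappa\beta^j\ \text{ for all } j\quad\Longrightarrow\quad E\Big\|\sum_jV_j\Big\|^\eta\le\frac{\kappa}{(1-\beta^{1/p})^p}. \tag{7}$$

No independence is needed.

By (5) and (6),

$$\check X_t-\hat X_t=\big(\check X_t-A^{t-mT}Q_m\big)+\sum_{i=1}^n\sum_{k=1}^m\big(D_k(i)-\hat D_k(i)\big)A^{t-kT}e_i.$$

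The first term is bounded, because $\check X_{mT}-Q_m$ is bounded and at most $2T$ steps have passed since time $mT$.

The fields have fixed length, so the column bound in Lemma 3.1(a) shows that term $(i,k)$ has norm $O(2^{r_i(t-kT)})$. By (3) with delay $t-1-(k+1)T$, this term is nonzero with probability $O(2^{-\alpha_{\sigma(i)}(t-kT)})$. By (4), its $\eta$-th moment decays geometrically in $t-kT$. Applying (7) for each $i$ shows that $E\|\check X_t-\hat X_t\|^\eta$ is bounded.

Finally, substituting (6) into (1) gives, for $t\ge1$,

$$X_{t+1}=(A+B_uG)X_t+\big[B_uG(\hat X_t-\check X_t)+Z_tB_uv+B_wW_t\big]. \tag{8}$$

The bracket has a bounded $\eta$-th moment, $X_1$ is bounded, and the powers of $A+B_uG$ decay geometrically. Unrolling (8) and applying (7) bounds $E\|X_t\|^\eta$. $\square$

## V. Necessity: Proof of Theorem 2.2

This time choose $\delta>0$ so small that the numbers $r_i=h_i-\delta$ satisfy $r_i\ge\max(R_i,\alpha_i/\eta)$ for $i\le l$. In particular $r_i\ge0$. Fix $T\ge n$ for which Lemma 3.1(b) holds.

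### A. The encoder

Read the bits of stream $i$ in frame $k$ as a binary integer $D_k(i)$, so that

$$0\le D_k(i)<2\cdot2^{r_iT}. \tag{9}$$

Set $D_k(i)=0$ for $i>l$. As before, let $Q_0=0$ and $Q_k=A^TQ_{k-1}+D_k$.

Since $(A,B_w)$ is reachable and $T\ge n$, the map $(w_0,\dots,w_{T-1})\mapsto\sum_jA^{T-1-j}B_ww_j$ has a linear right inverse. Let $(W_{kT},\dots,W_{(k+1)T-1})$ be the image of $\gamma D_k$ under this inverse, and set $W_t=0$ for $t<T$. By (9), a small enough constant $\gamma>0$ ensures that $\|W_t\|\le\Omega/2$ for every message. Each $W_t$ depends only on bits that have arrived by time $t$, and

$$\check X_{(k+1)T}=\gamma Q_k. \tag{10}$$

The encoder simulates the stable loop with this disturbance. At time $t$ it computes $C\check X_t$ from the message. By (2), its own copy of the controller lets it compute $C\tilde X_t$ from $Z_1^{t-\tau}$. It can also supply the explicit link, if there is one. It gives $Y_t=C\check X_t+C\tilde X_t$ to the observer and transmits the observer's output.

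For each fixed message, the channel inputs and outputs have the same law as in the closed loop with one fixed admissible disturbance. Hence $E\|X_t\|^\eta\le K$.

### B. The decoder

At time $t\ge2T$, put $m=\lfloor t/T\rfloor-1$. The decoder runs the controller on the channel outputs to obtain $\tilde X_{(m+1)T}$. Among the finitely many messages for the first $m$ frames, it picks the first one that minimizes

$$\|\tilde X_{(m+1)T}+\gamma\hat Q_m\|.$$

Here $\hat D_k$ and $\hat Q_k$ are formed from the candidate just as $D_k$ and $Q_k$ are formed from the true message. All later bits, and all bits when $t<2T$, are estimated as zero.

By (10), the true message attains the value $\|X_{(m+1)T}\|$. The triangle inequality therefore gives

$$\gamma\|Q_m-\hat Q_m\|\le2\|X_{(m+1)T}\|. \tag{11}$$

### C. Bounding the probability of error

Let $3T\le d<t$, and suppose that some bit of stream $i$ that arrived by time $t-d$ is wrong at time $t$. This bit lies in one of the first $j=\lceil(t-d)/T\rceil$ frames, and $(m-j)T>d-3T\ge0$.

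Let $J$ be the block containing coordinate $i$. Let $S_k$ and $\Delta_k$ be the restrictions of $Q_k-\hat Q_k$ and $D_k-\hat D_k$ to this block, so that

$$S_k=J^TS_{k-1}+\Delta_k.$$

All coordinates of the block share the value $r_i$, so (9) gives $\|\Delta_k\|\le2\cdot2^{r_iT}$.

The first $k$ with $\Delta_k\ne0$ is at most $j$. For that $k$, the vector $S_k=\Delta_k$ is nonzero and has integer entries, so its norm is at least $1$. Whenever $\|S_{k-1}\|\ge1$, Lemma 3.1(b) gives

$$\|S_k\|\ \ge\ 3\cdot2^{r_iT}\|S_{k-1}\|-2\cdot2^{r_iT}\ \ge\ 2^{r_iT}\|S_{k-1}\|. \tag{12}$$

Iterating,

$$\|Q_m-\hat Q_m\|\ge\|S_m\|\ge2^{r_i(m-j)T}\ge2^{r_i(d-3T)}.$$

By (11) and Markov's inequality, the error has probability at most

$$P\Big(\|X_{(m+1)T}\|\ge\tfrac\gamma2\,2^{r_i(d-3T)}\Big)\le K(2/\gamma)^\eta\,2^{-\eta r_i(d-3T)}.$$

Since $\eta r_i\ge\alpha_i$, this proves (3) for $d\ge3T$. Enlarging $K_0$ covers $d<3T$. $\square$

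## VI. Conclusions

Both halves of the characterization rest on the recursion $Q_k=A^TQ_{k-1}+D_k$. Digits with slightly more than $h_iT$ bits in coordinate $i$ can track every uncontrolled trajectory. Digits with slightly fewer produce trajectories that separate exponentially. The table shows what becomes of each stage of the original proof.

| Stage in [2] | Replacement |
|---|---|
| The scalar theorems of [1] | Not used |
| Recursive box sizes within a Jordan block (Sec. IV-A) | One rounding of the whole vector, (5) |
| Rotating coordinates for complex eigenvalues (Sec. IV-B) | Not needed |
| Batched observations and controls (Sec. IV-C) | The fixed gains $L$ and $G$ |
| Extra controls that cancel the signaling (Sec. IV-D) | Not needed, since the signaling is a bounded input to (8) |
| Successive decoding, the error-propagation lemma and induction over streams (Sec. V-B and its appendix) | Inequalities (11) and (12) |

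The proof also shows how little of the hypotheses of Theorem 2.1 is used. Reachability and observability serve only to produce $G$ and $L$, so stabilizability and detectability are enough. The output alphabet needs to be finite only when $\theta'>\Theta+1$. Modes with $|\lambda_i|\le1$ fit in the spare rate of another stream.

## References

[1] A. Sahai and S. Mitter, "The necessity and sufficiency of anytime capacity for stabilization of a linear system over a noisy communication link, Part I: scalar systems," *IEEE Trans. Inf. Theory*, vol. 52, no. 8, 2006. arXiv:cs/0601007.

[2] A. Sahai and S. Mitter, "The necessity and sufficiency of anytime capacity for stabilization of a linear system over a noisy communication link, Part II: vector systems," arXiv:cs/0610146, 2006.

[3] S. Tatikonda and S. Mitter, "Control under communication constraints," *IEEE Trans. Autom. Control*, vol. 49, no. 7, 2004.

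[4] G. N. Nair and R. J. Evans, "Stabilizability of stochastic linear systems with finite feedback data rates," *SIAM J. Control Optim.*, vol. 43, no. 2, 2004.

[5] R. T. Sukhavasi and B. Hassibi, "Error correcting codes for distributed control," arXiv:1112.4236, 2011.

[6] A. P. Johnston and S. Yüksel, "Stochastic stabilization of partially observed and multi-sensor systems driven by Gaussian noise under fixed-rate information constraints," arXiv:1209.4365, 2012.

[7] A. Sahai and S. Mitter, "Source coding and channel requirements for unstable processes," arXiv:cs/0610143, 2006.

[8] R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed. Cambridge University Press, 2013.

[9] W. M. Wonham, "On pole assignment in multi-input controllable linear systems," *IEEE Trans. Autom. Control*, vol. 12, no. 6, 1967.
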